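\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\lge}{\succcurlyeq}

\title[Intrinsic ergodicity of symmetric sub-shifts]{A short proof of the intrinsic ergodicity of symmetric sub-shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alcaraz Barrera proved that almost every symmetric sub-shift in two symbols beyond the Thue--Morse parameter has a unique measure of maximal entropy. We give a short proof which works for every such parameter and makes no use of transitivity, specification or entropy plateaus. The conclusion carries over to the doubling map with a centred symmetric hole, and to unique $\beta$-expansions in every base between the Komornik--Loreti constant and $2$.
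\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

\noindent Let $f(z)=2z \bmod 1$ be the doubling map, and remove from the circle a centred interval $(\alpha,1-\alpha)$, called the \textit{hole}. The points whose orbits never enter the hole form a compact invariant set, and the restriction of $f$ to this set is an \textit{open dynamical system}. Binary expansions relate it to the \textit{symmetric sub-shift}
\[
\Sigma_a=\{x\in\{0,1\}^{\mathbb N}\mid \bar a\prec\sigma^n(x)\prec a \text{ for every } n\geq 0\},
\]
where $a$ is a binary expansion of $2\alpha$, the bar exchanges the two symbols and $\prec$ is the lexicographic order. The same family governs unique expansions in non-integer bases. Two questions about it are basic (see \cite{sidorov}):
\begin{enumerate}
\item For which $a$ does $\Sigma_a$ have positive entropy?
\item When it does, is its measure of maximal entropy unique?
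\end{enumerate}

\vspace{1em}Glendinning and Sidorov \cite{gs} answered Question (1): the entropy is positive exactly when $a\succ a^*$, where $a^*=11010011\ldots$ is the shifted Thue--Morse sequence. Alcaraz Barrera \cite[Theorem 6.1]{ab1} answered Question (2) affirmatively for Lebesgue almost every $\alpha$ in this range, and conjectured that no exceptional set is needed. His proof identifies transitive members of the family, determines the plateaus of the entropy function, compares the transitive components over each plateau, and applies Parry's theorem \cite{parry}. The study of transitivity and plateaus was extended in \cite{abk} and streamlined by Allaart \cite{allaart}, and almost every asymmetric centred hole is treated in \cite{ab2}. A different approach is Hofbauer's \cite{hofbauer1}, in which measures are lifted to a countable Markov diagram whose irreducible components are then analysed. It gives uniqueness for the closely related linear mod one transformations \cite{hofbauer2} and for unimodal maps of positive entropy (see \cite{raith}). We do not claim that the present family is beyond its reach.

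\vspace{1em}In Theorem \ref{main} we show that $\Sigma_a$ is intrinsically ergodic for \textit{every} $a\succ a^*$, by an argument which never describes the components. The idea is as follows. If a measure has more than half a bit of entropy per symbol, then with positive probability the past can be continued by three of the four words $00,01,10,11$. The middle one of the three is $01$ or $10$. As it lies between two permitted continuations, the past imposes no further constraint once it has been read. So the process starts afresh, and maximality of the entropy determines the measure. This settles the case $a\succ 11(01)^\infty$, and finitely many inversions of the Thue--Morse substitution reduce the other parameters to that case.

\vspace{1em}The tools are known ones. Follower sets, and the fact that they are intervals, underlie Hofbauer's diagram. Lemma \ref{renewal} is a form of the loop argument for countable Markov shifts \cite{gurevich,petersen2}; compare \cite[Theorem 3.16]{grp}. The renormalisation in Lemma \ref{renorm} is the one behind \cite{gs}; the halving of the entropy appears in \cite[Section 3]{allaart}, and substitutions are used for intrinsic ergodicity in \cite{ab2}. The step which we have not seen elsewhere is the count of two-letter continuations in Proposition \ref{small}. It replaces both the lifting of measures and the comparison of components.

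\vspace{1em}Section \ref{basic} fixes notation and states the standard facts that we use. Section \ref{exclusion} passes from $\Sigma_a$ to a two-sided exclusion shift. Section \ref{entropy} contains the entropy bound and the renormalisation. Theorem \ref{main} is proved in Section \ref{ergodic}, and Section \ref{final} records its consequences and its sharpness.

\section{Background}
\label{basic}

\noindent Let $\Sigma_2=\{0,1\}^{\mathbb N}$, with coordinates numbered from $1$, and let $\pi(x)=\sum_{i\geq1}x_i2^{-i}$. We write $\sigma$ for the shift on $\Sigma_2$ and on $\{0,1\}^{\Z}$. A \textit{tail} of a sequence $x$ is a one-sided sequence $x_nx_{n+1}\ldots$, and the \textit{past} of $x\in\{0,1\}^{\Z}$ is $x^-=\ldots x_{-1}x_0$. A word $w$ has length $\ell(w)$, and $[w]$ is the set of $x$ with $x_1\ldots x_{\ell(w)}=w$. For a sub-shift $X$, let $B_n(X)$ be the set of words of length $n$ occurring in $X$, so that $h_{top}(X)=\lim\frac1n\log|B_n(X)|$. Logarithms are to base $2$.

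\vspace{1em}All measures are Borel probability measures, and $h(\mu)$ is the entropy of a $\sigma$-invariant measure $\mu$. A Borel set $S$ is \textit{intrinsically ergodic} if, among the invariant measures with $\mu(S)=1$, exactly one has maximal entropy. This wording covers $\Sigma_a$, which need not be closed. We use the following textbook facts \cite{downarowicz,petersen1,walters}.

\begin{enumerate}
\item[(F1)] A non-empty sub-shift $X$ has measures of maximal entropy, their entropy is $h_{top}(X)$, and they are averages of ergodic ones. So it suffices to prove uniqueness among ergodic measures. Entropy is an affine function of the measure.
\item[(F2)] Invariant measures on $\Sigma_2$ and on $\{0,1\}^{\Z}$ correspond bijectively, with the same entropy. In the two-sided case $h_\mu(\sigma^2)=2h(\mu)=H_\mu(x_1x_2\mid x^-)$. An ergodic measure of positive entropy has no atoms, and in the two-sided case both symbols occur infinitely often in almost every past.
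\item[(F3)] (Kac, Abramov.) Let $\mu$ be ergodic on $\{0,1\}^{\Z}$ and $\mu(R)>0$. Under $\mu(\,\cdot\mid R)$, the first return time to $R$ has mean $1/\mu(R)$ and the first return map has entropy $h(\mu)/\mu(R)$. The measure $\mu(\,\cdot\mid R)$ determines $\mu$.
\item[(F4)] Let $(W_i)_{i\in\Z}$ be a stationary process on a countable set, with entropy $h(W)$. Let $q$ be a positive function on that set with $\sum q\leq1$ and $\E(-\log q(W_0))<\infty$. Then
\[
h(W)\leq H(W_0)\leq \E(-\log q(W_0)).
\]
The first inequality is an equality only if the $W_i$ are independent, and the second only if $W_0$ has law $q$.
\end{enumerate}

We also need the Kraft--McMillan inequality in the following form.

\begin{lemma}\label{kraft}
Let $X$ be a sub-shift of entropy $h$ and let $\C$ be a set of non-empty words. If every finite concatenation of members of $\C$ occurs in $X$ and arises in only one way, then $\sum_{w\in\C}2^{-h\ell(w)}\leq1$.
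\end{lemma}
\begin{proof}
For $s>h$ and every $k\geq1$,
\[
\Big(\sum_{w\in\C}2^{-s\ell(w)}\Big)^k\leq\sum_{n\geq1}|B_n(X)|\,2^{-sn}<\infty .
\]
The bound does not depend on $k$, so the sum in brackets is at most $1$. Now let $s$ decrease to $h$.
\end{proof}

\section{The family of exclusion shifts}
\label{exclusion}

\noindent It is convenient to work with the hole itself and with two-sided sequences.

\begin{definition}
Let $b\in\Sigma_2$ begin with $0$. A sequence \textit{survives} if none of its tails lies in the open lexicographic interval $(b,\bar b)$. Equivalently, every tail beginning with $0$ is $\lle b$ and every tail beginning with $1$ is $\lge\bar b$. The surviving sequences in $\Sigma_2$ and in $\{0,1\}^{\Z}$ form the \textit{exclusion shifts} $X_b^+$ and $X_b$ respectively.
\end{definition}

Both sets are closed, shift invariant and symmetric under $x\mapsto\bar x$. Clearly $\Sigma_a\subset X^+_{0a}$.

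\begin{proposition}\label{transfer}
Let $b=0a$, and suppose that $X_b$ has positive entropy and is intrinsically ergodic. Then every Borel set $S$ with $\Sigma_a\subset S\subset X_b^+$ is intrinsically ergodic, with maximal entropy $h_{top}(X_b)$.
\end{proposition}
\begin{proof}
By (F2), an invariant measure on $S$ extends to one on $X_b$ with the same entropy. It therefore suffices to show that the measure of maximal entropy of $X_b$ projects to a measure carried by $\Sigma_a$. Let $y$ be a tail of a typical point. By (F2), $01^ry$ is also a tail for some $r\geq0$, so $y\lle1^ry\lle a$. Symmetrically $y\lge\bar a$. The projected measure has no atoms, so almost surely both inequalities are strict.
\end{proof}

\section{Entropy and renormalisation}
\label{entropy}

\noindent Let $\theta$ be the Thue--Morse substitution $0\mapsto01$, $1\mapsto10$. On $\Sigma_2$ it is continuous, strictly increasing and commutes with the bar. On $\{0,1\}^{\Z}$ we place the image of $y_n$ at the positions $2n-1$ and $2n$, so that $\theta\sigma=\sigma^2\theta$. For every $z\in\Sigma_2$ beginning with $0$, the sequences $\theta^k(z)$ converge to the Thue--Morse sequence $t=0a^*$. The parameters will be divided by
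\[
c=\theta(01^\infty)=01(10)^\infty .
\]
Looking at the first disagreement, we see that for $z\in\Sigma_2$ beginning with $0$,
\begin{equation}\label{above}
z\succ c\iff z \text{ begins with } 01(10)^i11 \text{ for some } i\geq0 .
\end{equation}
A \textit{double} of $x$ is a position $n$ with $x_n=x_{n+1}$, and a \textit{gap} is the distance between two consecutive doubles. Thus $x$ has a gap $2i+1$ exactly when it contains $1(10)^i11$ or the mirror image of this word.

\begin{lemma}\label{half}
If $b$ begins with $0$ and $b\succ c$, then $h_{top}(X_b)>\frac12$.
\end{lemma}
\begin{proof}
Choose $j\geq1$ so large that every sequence beginning with $01(10)^j$ is $\prec b$. By \eqref{above} and symmetry, any two-sided sequence whose odd gaps all equal $2j+1$ survives. This applies to all two-sided concatenations of the words in
\[
\C=\{(10)^k(01)^l\mid k,l\geq1\}\cup\{(10)^j1\}.
\]
These words begin and end with $1$ and do not contain $11$, so a concatenation can be parsed in only one way. Since
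\[
\sum_{w\in\C}2^{-\ell(w)/2}=\sum_{k,l\geq1}2^{-k-l}+2^{-j-1/2}>1,
\]
Lemma \ref{kraft} gives $h_{top}(X_b)>\frac12$.
\end{proof}

\begin{lemma}\label{renorm}
Let $(01)^\infty\lle b\lle c$, and let $b'$ be the largest $z\in\Sigma_2$ with $\theta(z)\lle b$. Then $b'$ begins with $0$ and $h_{top}(X_b)=\frac12h_{top}(X_{b'})$. If $X_{b'}$ has positive entropy and is intrinsically ergodic, then so is $X_b$.
\end{lemma}
\begin{proof}
The set of $z$ with $\theta(z)\lle b$ is compact, contains $0^\infty$, and contains no sequence beginning with $1$. So $b'$ exists and begins with $0$. We first check that for $y\in\{0,1\}^{\Z}$,
\begin{equation}\label{equiv}
\theta(y)\in X_b\iff y\in X_{b'} .
\end{equation}
The tails of $\theta(y)$ at odd positions are the sequences $\theta(z)$ with $z$ a tail of $y$, and $\theta(z)\in(b,\bar b)$ if and only if $z\in(b',\bar{b'})$. The tails at even positions never lie in the hole, since they have the form $0\theta(z)\lle(01)^\infty\lle b$ or $1\theta(z)\lge(10)^\infty\lge\bar b$. This proves \eqref{equiv}.

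For an invariant measure $\nu$ on $X_{b'}$, put $\hat\nu=\frac12(\theta_*\nu+\sigma_*\theta_*\nu)$. By \eqref{equiv} this is an invariant measure on $X_b$. Under $\sigma^2$, both $\theta_*\nu$ and $\sigma_*\theta_*\nu$ are isomorphic to $(\nu,\sigma)$, so $h(\hat\nu)=\frac12h(\nu)$. By (F1), it remains only to show that every ergodic measure $\mu$ of positive entropy on $X_b$ has the form $\hat\nu$.

Let $x\in X_b$ have both symbols infinitely often in its past. Suppose that $x$ contains $1(10)^i11$. Going left to the start of the run of ones with which this word begins, we find $01(10)^i11$ or $0111$ in $x$. Both are excluded by \eqref{above}, because $b\lle c$. By symmetry all gaps of $x$ are even, so all its doubles have the same parity. Hence $x$ or $\sigma^{-1}(x)$ is in the image of $\theta$, and \eqref{equiv} gives $x\in Z\cup\sigma Z$, where $Z=\theta(X_{b'})$.

A point of $Z\cap\sigma Z$ has no doubles, so there are at most two such points. By (F2), $Z$ and $\sigma Z$ therefore partition $X_b$ up to a $\mu$-null set, and each has measure $\frac12$. The $\sigma^2$-invariant measure $2\mu|_Z$ equals $\theta_*\nu$ for an invariant measure $\nu$ on $X_{b'}$, and then $\mu=\hat\nu$.
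\end{proof}

\section{Intrinsic ergodicity}
\label{ergodic}

\noindent We can now state the main result.

\begin{theorem}\label{main}
For every $a\succ a^*$, the symmetric sub-shift $\Sigma_a$ has positive entropy and is intrinsically ergodic. The same holds for every Borel set $S$ with $\Sigma_a\subset S\subset X^+_{0a}$.
\end{theorem}

This covers the binary expansions of $2\alpha$ for all $\alpha\in(\pi(t),\frac12)$, where $\pi(t)=0.4124\ldots$, and so it contains \cite[Theorem 6.1]{ab1}. Taking $S$ to be defined by non-strict inequalities shows that this convention makes no difference.

\vspace{1em}Fix $b$ beginning with $0$. For a finite or left-infinite word $p$, the \textit{follower set} of $p$ is
\[
F(p)=\{y\in\Sigma_2\mid py \text{ survives}\}.
\]
For $E\subset\Sigma_2$ and a word $w$, put $E/w=\{y\mid wy\in E\}$. Then $(E/u)/v=E/uv$ and $F(p)/w=F(pw)$.

\begin{lemma}\label{middle}
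Let $u\prec w\prec v$ be words of the same length. If $F(pu)$ and $F(pv)$ are non-empty, then $F(pw)=F(w)$.
\end{lemma}
\begin{proof}
Clearly $F(pw)\subset F(w)$. Let $y\in F(w)$, and pick $y'\in F(pu)$ and $y''\in F(pv)$. We only have to check the tails $swy$ with $s$ a non-empty finite suffix of $p$. If $s$ begins with $0$, then $swy\prec svy''\lle b$. If $s$ begins with $1$, then $swy\succ suy'\lge\bar b$.
\end{proof}

For a closed set $E\subset\Sigma_2$ let
\[
R_E=\{x\in X_b\mid F(x^-)=E\}.
\]
This is a Borel set: $F(x^-)=E$ means that these two closed sets meet the same cylinders, and the condition $F(x^-)\cap[w]\neq\emptyset$ is closed in $x$. A non-empty word $w$ is a \textit{loop at $E$} if $E/w=E$. For $x\in R_E$ and $n\geq1$, we have $\sigma^n(x)\in R_E$ exactly when $x_1\ldots x_n$ is a loop.

\begin{lemma}\label{renewal}
At most one ergodic measure of maximal entropy $\mu$ on $X_b$ has $\mu(R_E)>0$. Such a measure satisfies $\mu(R_E\cap[w])>0$ for every loop $w$ at $E$.
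\end{lemma}
\begin{proof}
Let $\mu$ be such a measure and $h=h_{top}(X_b)$. Let $\C$ be the set of loops with no shorter loop as a prefix. The loops are precisely the concatenations of members of $\C$, and each arises in only one way. They all occur in $X_b$, since $R_E\neq\emptyset$. By Lemma \ref{kraft}, $q(w)=2^{-h\ell(w)}$ satisfies $\sum_{w\in\C}q(w)\leq1$.

The visits to $R_E$ cut almost every $x\in R_E$ into words $\ldots W_{-1}W_0W_1\ldots$ from $\C$, with $W_0$ starting at $x_1$. These words determine $x$. Hence the first return map, with the measure $\mu(\,\cdot\mid R_E)$, is isomorphic to the stationary process $(W_i)$. By (F3),
\[
h(W)=\frac{h}{\mu(R_E)}=h\,\E\,\ell(W_0)=\E(-\log q(W_0))<\infty .
\]
So both inequalities in (F4) are equalities, and the $W_i$ are independent with law $q$. This law does not depend on $\mu$, and it determines $\mu$ by (F3). The last assertion holds because $q$ is positive on $\C$.
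\end{proof}

\begin{proposition}\label{small}
If $b$ begins with $0$ and $b\succ c$, then $X_b$ is intrinsically ergodic.
\end{proposition}
\begin{proof}
Let $\mu$ be an ergodic measure of maximal entropy. By Lemma \ref{renewal} it suffices to show that $\mu(R_{F(10)})>0$.

By (F2) and Lemma \ref{half},
\[
H_\mu(x_1x_2\mid x^-)=2h(\mu)>1 .
\]
A distribution on two points has entropy at most $1$. So, for a set of pasts $p$ of positive measure, the conditional law of $x_1x_2$ given $x^-=p$ charges three words $u\prec w\prec v$. The middle word $w$ is $01$ or $10$. For almost every $p$ the conditional law of the future is carried by $F(p)$, so $F(pu)$ and $F(pv)$ are non-empty, and Lemma \ref{middle} gives $F(pw)=F(w)$. Since $w$ follows $p$ with positive conditional probability, shifting twice yields
\[
\mu(R_{F(10)})>0\quad\text{or}\quad\mu(R_{F(01)})>0 .
\]

It remains to see that the second alternative implies the first. As $b$ begins with $011$, no sequence beginning with $010$ or $101$ lies in the hole. Hence
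\[
F(01)/0=F(010)=F(10),\qquad F(10)/1=F(101)=F(01).
\]
So $01$ is a loop at $F(01)$. If $\mu(R_{F(01)})>0$, then $R_{F(01)}\cap[01]$ has positive measure by Lemma \ref{renewal}, and $\sigma$ maps this set into $R_{F(10)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show by induction on $k\geq0$ that if $b$ begins with $0$ and $b\lge\theta^k(01^\infty)$, then $X_b$ has positive entropy and is intrinsically ergodic. If $b\succ c$, which is always so when $k=0$, this is Lemma \ref{half} and Proposition \ref{small}. Otherwise $k\geq1$ and
\[
(01)^\infty=\theta(0^\infty)\lle\theta^k(01^\infty)\lle b\lle c .
\]
The sequence $b'$ of Lemma \ref{renorm} then satisfies $b'\lge\theta^{k-1}(01^\infty)$. The induction hypothesis applies to $b'$, and Lemma \ref{renorm} completes the step.

Now let $a\succ a^*$, so that $b=0a\succ t$. Since $\theta^k(01^\infty)\to t$, we have $b\succ\theta^k(01^\infty)$ for large $k$. Proposition \ref{transfer} finishes the proof.
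\end{proof}

\section{Final Remarks}
\label{final}

\subsection*{The doubling map and unique $\beta$-expansions}
Let $\alpha\in(\pi(t),\frac12)$ have binary expansion $0a$. Away from a countable set, $\pi$ is a bijection which conjugates $\sigma$ with $f$ and takes $X^+_{0a}$ to the set of points avoiding $(\alpha,1-\alpha)$. Countable sets carry no measure of positive entropy, so this open dynamical system is intrinsically ergodic. Its measure of maximal entropy is carried by $\pi(\Sigma_a)\subset[1-2\alpha,2\alpha]$, so the attractor considered in \cite{ab1} is intrinsically ergodic as well.

\vspace{1em}For $\beta\in(1,2)$ let $a$ be the quasi-greedy $\beta$-expansion of $1$. A sequence $x$ is a unique $\beta$-expansion if and only if $\sigma^n(x)\prec a$ whenever $x_n=0$ and $\sigma^n(x)\succ\bar a$ whenever $x_n=1$ \cite{dvk}. The set of these sequences thus lies between $\Sigma_a$ and $X^+_{0a}$. The sequence $a$ increases strictly with $\beta$ and equals $a^*$ at the Komornik--Loreti constant $1.787\ldots$ \cite{kl}. By Theorem \ref{main}, the set of unique expansions is intrinsically ergodic for every $\beta<2$ above this constant.

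\subsection*{Sharpness}
For $b=t$, Lemma \ref{renorm} applies with $b'=t$ and gives $h_{top}(X_t)=0$. The set $\Sigma_{a^*}$ contains the periodic points $(01)^\infty$ and $(0011)^\infty$, so Theorem \ref{main} fails at $a=a^*$. The symmetry of the hole cannot be dropped either, since \cite{ab2} exhibits asymmetric centred holes for which the entropy is positive and uniqueness fails.

\end{document}
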